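\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The spectra just after the transition point]{On the Lagrange and Markov spectra just after the transition point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_1=3.334384\dots$ be the point where the Lagrange spectrum $\cL$ and the Markov spectrum $\cM$ reach Hausdorff dimension $1$. Both have measure zero before $t_1$, and both are expected to contain intervals immediately after it. We prove that the Lebesgue measure of $\cM\cap(-\infty,t_1+\rho]$ is $O(\rho^{1+c})$ for some $c>0$. Thus both spectra have density zero at $t_1$, and their gaps fill almost all of every small interval $(t_1,t_1+\rho)$.

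The main ingredient is an upper bound for the measure of a nearly critical sum of continued fraction Cantor sets, valid with no exceptional parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The spectra and their two transitions}
The Lagrange and Markov spectra record the best constants in two classical problems of Diophantine approximation. The \emph{Lagrange value} of an irrational $x=[x_0;x_1,x_2,\dots]$ is
$$
k(x)=\limsup_{q\to\infty}\ \max_{p\in\ZZ}\frac{1}{q|qx-p|}=\limsup_{i\to\infty}\big([x_i;x_{i+1},\dots]+[0;x_{i-1},\dots,x_1]\big).
$$
The \emph{Markov value} of a bi-infinite sequence $(x_i)$ of positive integers is
$$
\sup_{i\in\ZZ}\big([x_i;x_{i+1},\dots]+[0;x_{i-1},x_{i-2},\dots]\big).
$$
The finite values form closed sets $\cL\subseteq\cM$, the \emph{Lagrange} and \emph{Markov spectra}. They are discrete before $3$ by Markov's theorem, and they contain a half-line by the work of Hall and Freiman. We refer to \cite{CF} for the classical theory.

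Between these regimes the spectra change their nature twice. The first change is at $3$, where $k^{-1}(-\infty,t]$ becomes uncountable. Cao, Erazo and Moreira \cite{CEM} examined this borderline value. They showed that uncountably many $x$ with $k(x)=3$ have any prescribed number of approximations $|x-p/q|<1/(3q^2)$.

The second change is located by a theorem of Moreira \cite{Mor}. It states that the function
$$
D(t)=\dim_H k^{-1}(-\infty,t)=\dim_H k^{-1}(-\infty,t]
$$
is continuous, and that $\cL\cap(-\infty,t)$ and $\cM\cap(-\infty,t)$ have Hausdorff dimension $\min\{1,2D(t)\}$. The \emph{transition point} is $t_1=\min\{t\mid D(t)=1/2\}$. Matheus, Moreira, Pollicott and Vytnova \cite{MMPV} computed $t_1=3.334384\dots$. Before $t_1$ the spectra have measure zero, and Moreira asked whether $\cL$ contains intervals arbitrarily close to $t_1$ on the right.

Erazo, Matheus and Moreira \cite{EMM} suggest that gaps and intervals are intertwined after $t_1$, as in a Cantorval. They prove that the boundary of the spectra has positive dimension near $4.08$ and $4.52$. Yamada \cite{Yam} found intervals near $4.52$, below the half-line. Algom, Rodriguez Hertz and Wang \cite{ARW} proved that a class of sums of Cantor sets of total dimension greater than $1$ have positive measure. To our knowledge, it had not been excluded that $\cL$ contains a whole interval $[t_1,t_1+\rho]$. This paper studies the second borderline value.

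\subsection{Statement of the main result}
We write $|E|$ for the Lebesgue measure of $E\subseteq\RR$.

\begin{Thm}\label{mainthm}
Let $t_0$ satisfy $D(t_0)=1/2$, for instance $t_0=t_1$. There are $c,C>0$ such that
$$
|\cM\cap(-\infty,t_0+\rho]|\le C\rho^{1+c}\qquad\text{for all }0<\rho\le1.
$$
\end{Thm}

Let $t_*=\max\{t\mid D(t)=1/2\}$. The set $C(2)$ of numbers $[0;x_1,x_2,\dots]$ with all $x_i\in\{1,2\}$ has dimension greater than $1/2$, and $k\le\sqrt{12}$ on it. Hence $t_1\le t_*<\sqrt{12}$. One expects that $t_*=t_1$.

\begin{Cor}\label{cor}
Both spectra have Lebesgue density zero at $t_1$ and at $t_*$. For every $\rho>0$, each of them has infinitely many gaps in $(t_*,t_*+\rho)$.
\end{Cor}

Indeed, every interval $(t_*,t_*+\rho)$ meets $\cL$ because $D(t_*+\rho)>D(t_*)$, and it meets $\RR\setminus\cM$ by the theorem.

\begin{Rmk}
The bound of Theorem \ref{mainthm} also holds for the spectrum $\widetilde\cM$ introduced in \cite{CEM}, where the second $\limsup$ defining $k(x)$ is replaced by a supremum. A point of $\widetilde\cM\setminus\cL$ is a rational plus a badly approximable number, so this difference is a null set.
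\end{Rmk}

Near $t_0$ the spectra are covered by sums of two Cantor sets of dimension slightly above $1/2$. It is not enough to know that each sum is small, because the number of sums needed to cover $\cM\cap[t_0,t_0+\rho]$ could a priori be as large as $\rho^{-1/2}$. We need both a power saving in this number and a precise bound for each sum. For a finite word $w$, let $q_w$ be the denominator of $[0;w]$.

\begin{Def}
A \emph{language} is a set $\cF$ of finite words in the alphabet $\{1,2\}$ that contains every factor of each of its words. We write $K(\cF)$ for the set of $[0;x_1,x_2,\dots]$ such that $x_1\dots x_n\in\cF$ for all $n$. The language is \emph{$(A,m)$-critical} if
\begin{enumerate}
\item[(H1)] $\#\{w\in\cF\mid q_w\le Q\}\le AQ$ for $1\le Q\le 2^{m/2}$;
\item[(H2)] $\sum_f q_f^{-3/4}\le A$, where $f$ runs over the \emph{minimal forbidden words}, that is, the words outside $\cF$ whose proper factors all lie in $\cF$.
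\end{enumerate}
\end{Def}

\begin{Thm}\label{thmsum}
Let $\cF$ be $(A,m)$-critical with $m\ge2$, let $K=K(\cF)$, and put $h_y(x)=x/(1+yx)$. For all $y,y'\in[0,1]$ and all $\theta$ with $1/9\le|\theta|\le9$,
$$
|h_y(K)+\theta h_{y'}(K)|\le C_A\frac{(\log m)^{26}}{m}.
$$
\end{Thm}

The rate $1/m$ is that of Kolmogorov's estimate for the survival of a critical branching process. Peres and Solomyak \cite{PS} obtained this rate for average projections of random Cantor sets. The use of stacks and maximal functions to bound projections comes from Nazarov, Peres and Volberg \cite{NPV}. Renormalizing a pair of Cantor sets to change its relative scale is an idea of Moreira and Yoccoz \cite{MY}. That equidistributed scales produce Fourier cancellation is the principle behind \cite{Li}.

Section \ref{sec2} collects notation and tools. Section \ref{sec3} proves Theorem \ref{thmsum}, and Section \ref{sec4} deduces Theorem \ref{mainthm}. Each of these two sections opens with a sketch. Section \ref{sec5} lists what remains open.

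\section{Preliminaries}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $A$.

\subsection{Words and cylinders}
All words are in the alphabet $\{1,2\}$. For $w=w_1\dots w_k$, with transpose $w^T=w_k\dots w_1$, put
$$
x_w=[0;w],\quad y_w=[0;w^T],\quad r_w=q_w^{-2},\quad \gamma_w(x)=[0;w_1,\dots,w_k+x].
$$
The empty word has $x_w=y_w=0$ and $q_w=1$. We have $q_{w^T}=q_w$ and $q_{uv}=q_uq_v(1+y_ux_v)$, so
\begin{equation}\label{mult}
r_ur_v/4\le r_{uv}\le r_ur_v .
\end{equation}
Appending a letter to a nonempty word multiplies $q_w$ by a factor in $[4/3,3]$.

For $y\in[0,1]$ let $q_w(y)=q_w(1+yx_w)$ and $s_w(y)=(-1)^{k}q_w(y)^{-2}$. Induction on the length gives
\begin{equation}\label{renorm}
h_y\circ\gamma_w=h_y(x_w)+s_w(y)\,h_{\tilde y},\qquad q_{wv}(y)=q_w(y)\,q_v(\tilde y),
\end{equation}
where $\tilde y=\gamma_{w^T}(y)\in[0,1]$. If $e$ is a suffix of $w$, then $|\tilde y-y_e|\le r_e$.

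Let $J=[1/3,3/4]$, $I_w=\gamma_w(J)$ and $\xi_w=[0;w,1,1,\dots]\in I_w\cap C(2)$. The intervals $I_2=[4/11,3/7]$ and $I_1=[4/7,3/4]$ are disjoint subsets of $J$. The intervals
\begin{equation}\label{order}
I_{21}<I_{22}<I_{11}<I_{12}
\end{equation}
lie in this order in the interior of $J$. Also $|I_w|\asymp r_w$ and $|I_w|\le r_w/2$.

A word has \emph{level} $n$ if $r_w\le2^{-n}$ and no proper prefix has this property. In that case $r_w\ge2^{-n}/9$. We write $\cF_n$ for the set of words of level $n$ in $\cF$.

Assume (H1), and let $n\le2m$. By \eqref{mult}, there are $\lesssim2^{n/2}$ words in $\cF$ with $r_w\asymp2^{-n}$, and $\lesssim(2^nr_u)^{1/2}$ of them have a given prefix or suffix $u$. So for every interval $I$ with $|I|\ge2^{-n}$,
\begin{equation}\label{frost}
\#\{w\in\cF\mid r_w\asymp2^{-n},\ x_w\in I\text{ or }y_w\in I\}\lesssim(2^n|I|)^{1/2}.
\end{equation}

\subsection{Three known theorems}

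\begin{Thm}[Besicovitch, see {\cite[Chapter 18]{Mat}}]\label{bes}
If a compact subset of $\RR^2$ has finite $\mathcal H^1$ measure and both its coordinate projections are null, then almost all its orthogonal projections are null.
\end{Thm}

The next statement is the fractal uncertainty principle, applied to the Ahlfors regular set $C(2)$ and the nondegenerate phase $\log(1+xy)$.

\begin{Thm}[Bourgain--Dyatlov {\cite[Proposition 4.3]{BD}}]\label{fup}
There is $\beta_0>0$ such that, for small $h>0$ and all $f,g$ supported within distance $O(h)$ of $C(2)$,
$$
\Big|\iint(1+xy)^{i/h}f(x)g(y)\,dx\,dy\Big|\lesssim h^{1/2+\beta_0}\|f\|_2\|g\|_2 .
$$
\end{Thm}

\begin{Thm}[Benoist--Quint \cite{BQ}]\label{bq}
Every orbit in $SL_2(\ZZ)\backslash SL_2(\RR)$ of a Zariski dense subsemigroup of $SL_2(\RR)$ is finite or dense.
\end{Thm}

\subsection{Two consequences of (H1)}

\begin{Lemma}\label{lembes}
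For every $\delta>0$ there is $b_0=b_0(A,\delta)$ with the following property. Let $\cF$ satisfy {\rm(H1)}, let $b_0\le b\le m$, and let $y,y'\in[0,1]$. Let $Y_\theta$ be the $2^{-b/2}$-neighbourhood of $\{h_y(\xi_u)+\theta h_{y'}(\xi_{u'})\mid u,u'\in\cF_b\}$. Then $\int_{|\theta|\le10^5}|Y_\theta|\,d\theta\le\delta$.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples with $b\to\infty$. Pass to a subsequence along which $y,y'$ converge and the membership of each word in $\cF$ stabilizes. The limit language satisfies (H1) for every $m$. If $K$ is its limit set, Theorem \ref{bes} applies to $h_y(K)\times h_{y'}(K)$. So the compact set $h_y(K)+\theta h_{y'}(K)$ is null for almost every $\theta$. The sets $Y_\theta$ eventually lie in any neighbourhood of it, and dominated convergence gives a contradiction.
\end{proof}

\begin{Lemma}\label{lemscale}
There is an absolute integer $N_0$ with the following property. Let $\cF$ satisfy {\rm(H1)}, let $d,e$ be words, and let $y\in[0,1]$ and $0\le L\le m$. For every interval $I$ with $|I|\ge2^{-L/N_0}$,
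$$
\#\{w\in\cF\mid r_w\asymp2^{-L},\ \log q_{dwe}(y)\in I\}\lesssim2^{L/2}|I|.
$$
\end{Lemma}

\begin{proof}
Choose $N_0$ with $(N_0-1)\beta_0\ge2$. We may assume that $|I|=\varepsilon=2^{-L/N_0}$ is small. Each $w$ in question is a product of $N_0$ words from $\cW=\{u\in\cF\mid r_u\asymp\varepsilon\}$.

We claim that for $\varepsilon\le h\le1$ the matrix $U_h=\big((1+y_ux_v)^{i/h}\big)_{u,v\in\cW}$ has $\ell^2$ operator norm $\lesssim\varepsilon^{-1/2}h^{\beta_0}$. Write
$$
(1+xy)^{i/h}=\int_0^1\!\!\int_0^1\big(1+(x+hs)(y+hs')\big)^{i/h}a_h(x,y,s,s')\,ds\,ds',
$$
where $a_h$ is the quotient of the two powers. Its derivatives are bounded uniformly in $h$. Expanding a smooth extension of $a_h$ in a Fourier series, we may replace it by a product of unimodular functions of $(x,s)$ and of $(y,s')$.

The bilinear form of $U_h$ then becomes the integral of Theorem \ref{fup}. A vector $(c_v)$ gives a function $f$ with $|f|\le h^{-1}\sum|c_v|1_{[x_v,x_v+h]}$. By \eqref{frost}, $\|f\|_2^2\lesssim(\varepsilon h)^{-1/2}\sum|c_v|^2$. The same holds for $g$, and the claim follows.

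By \eqref{renorm}, for $w=w_1\dots w_{N_0}$ with $w_k\in\cW$ we have $\log q_{dwe}(y)=\Xi+O(\varepsilon)$, where
$$
\Xi=\sum_{k\le N_0}\varphi_k(w_k)+\sum_{k<N_0}\log(1+y_{w_k}x_{w_{k+1}})
$$
for some real functions $\varphi_k$. The sum of $e^{ib\Xi}$ over all of $\cW^{N_0}$ is computed by multiplying $N_0-1$ copies of $U_{1/b}$ and unimodular diagonal matrices. So it is $\lesssim2^{L/2}\min\{1,b^{-2}\}$ for $|b|\le1/\varepsilon$. By Esseen's inequality, the number of tuples with $\Xi$ in an interval of length $O(\varepsilon)$ is
$$
\lesssim\varepsilon\int_{|b|\le1/\varepsilon}\Big|\sum e^{ib\Xi}\Big|\,db\lesssim2^{L/2}\varepsilon. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thmsum}}\label{sec3}

We project a natural measure on $K\times K$ by $(x,x')\mapsto h_y(x)+\theta h_{y'}(x')$, first for a random $\theta$. Each small piece of the product creates a definite fluctuation in the projected density. Pieces that are far apart in the plane create almost orthogonal fluctuations (Lemma \ref{lempair}). Hence the density cannot stay below $H$ for much more than $H$ scales (Proposition \ref{propstack}), and most of the mass projects into a set of measure $O(1/H)$. Finally, Lemma \ref{lemscale} replaces the random $\theta$ by an arbitrary one.

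\subsection{The measure}
We may assume that $m$ is a large integer. Put
$$
n=\lfloor m/\log m\rfloor,\qquad\Theta=\{\theta\mid10^{-3}\le|\theta|\le10^3\},
$$
and fix $y,y'\in[0,1]$. Let $\mu(w)=r_w^{1/2}/m$ if $w\in\cF$ and $2^{-m}\le r_w\le2^{-n}$, and $\mu(w)=0$ otherwise. A \emph{point} is a pair of words $p=(w,w')$. It has mass $\mu(p)=\mu(w)\mu(w')$ and projection $\pi_\theta p=h_y(\xi_w)+\theta h_{y'}(\xi_{w'})$.

A \emph{box} of level $i\le n$ is a pair $z=(a,a')\in\cF_i^2$, regarded as the set of points $(av,a'v')$. We abbreviate $s_a=s_a(y)$ and $s_{a'}=s_{a'}(y')$. There are $\lesssim2^i$ boxes of level $i$, each of mass $\mu(z)\lesssim2^{-i}$. Let $\sigma$ and $\sigma_z$ be the images under $\pi_\theta$ of $\mu$ and of its restriction to $z$.

If $a\in\cF_n$ has $N_l$ extensions in $\cF_l$, then $N_m2^{-m/2}\lesssim N_l2^{-l/2}$ for $n\le l\le m$. Averaging over $l$, we get for every box $z$ of level $n$
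\begin{equation}\label{dom}
\#\{\text{pairs in }\cF_m^2\text{ extending }z\}\lesssim2^m\mu(z).
\end{equation}

Two points or boxes \emph{split at level $l$} if their pairs of prefixes agree at level $l-1$ and differ at level $l$. They are then at distance $\asymp2^{-l}$ in the plane, so
\begin{equation}\label{trans}
|\{\theta\in\Theta\mid|\pi_\theta p-\pi_\theta\bar p|\le\delta\}|\lesssim2^l\delta .
\end{equation}

Fix a smooth even $\phi\ge0$ of integral $1$, supported in $[-1,1]$. Put $\phi_j=2^j\phi(2^j\cdot)$, $\psi_j=\phi_j-\phi_{j-1}$ and $\Psi_j=\psi_j*\psi_j$. For two measures let
$$
[\tau,\bar\tau]_j=\int(\psi_j*\tau)(\psi_j*\bar\tau)=\iint\Psi_j(t-\bar t)\,d\tau(t)\,d\bar\tau(\bar t).
$$
By \eqref{trans}, for every point $p$ and all $j$ and $l\le n$,
\begin{equation}\label{triv}
\int_\Theta\ \sum_{\bar p\text{ splits from }p\text{ at }l}\mu(\bar p)\,|\Psi_j(\pi_\theta p-\pi_\theta\bar p)|\,d\theta\lesssim1 .
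\end{equation}

\subsection{Distant boxes are almost orthogonal}
Let $\beta\ge1$ and $3\beta\le i\le n-\beta$ be integers. The \emph{type} at $\theta$ of a box $z=(a,a')$ of level $i$ is the triple $(e,e',\vartheta)$. Here $e,e'$ are the shortest suffixes of $a,a'$ with $r_e,r_{e'}\le2^{-3\beta}$, and $\vartheta$ is $\theta s_{a'}/s_a$ rounded down to $2^{-\beta}\ZZ$.

A \emph{cutoff} is any function $\chi(e,e',\vartheta;v,v')\in\{0,1\}$. We write $\sigma_z^\chi$ for the part of $\sigma_z$ that comes from the points $(av,a'v')$ with $\chi=1$. Put $C_1=3N_0+6$.

\begin{Lemma}\label{lempair}
Let $j=i+\beta\le n$ and $1\le l\le i-C_1\beta$. For any two cutoffs,
$$
\int_\Theta\sum_{z,\bar z}\big|[\sigma_z^\chi,\sigma_{\bar z}^{\bar\chi}]_j\big|\,d\theta\lesssim2^{-\beta/5}+\frac1m,
$$
where the sum is over the pairs of boxes of level $i$ that split at level $l$.
\end{Lemma}

\begin{proof}
By \eqref{triv} we may assume that $\beta$ is large.

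\emph{Step 1: the weights have short memory.} Let $W_e(v)=\big(mq_v(1+y_ex_v)\big)^{-1}$ if $ev\in\cF$ and $2^{i-m}\le r_v\le2^{i-n}$, and $W_e(v)=0$ otherwise. We claim that
\begin{equation}\label{local}
\sum_{a\in\cF_i}\sum_v\big|\mu(av)-r_a^{1/2}W_e(v)\big|\lesssim2^{-\beta/4}+1/m .
\end{equation}
Replacing $y_a$ by $y_e$ costs $O(2^{-3\beta})$. The two conditions on size differ only if $r_v\asymp2^{i-m}$ or $r_v\asymp2^{i-n}$, which costs $O(1/m)$.

It remains to consider the case $ev\in\cF$, $av\notin\cF$. Then $av=ufu'$, where $f$ is a minimal forbidden word containing $e$, $u$ is a prefix of $a$, and $u'$ is a suffix of $v$. Given $f$, we have $2^{-i}\le r_u\le4\cdot2^{-i}/r_f$. Thus $\sum_ur_u^{1/2}\lesssim\log(2/r_f)$, while $\sum_{u'}r_{u'}^{1/2}\lesssim m$. By (H2), this case costs
$$
\lesssim\sum_{r_f\le2^{-3\beta}}r_f^{1/2}\log(2/r_f)\lesssim2^{-\beta/4}.
$$
This proves \eqref{local}. By \eqref{triv}, we may now give the points of $z$ the masses $(r_ar_{a'})^{1/2}W_e(v)W_{e'}(v')$. We leave $\bar z$ unchanged.

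\emph{Step 2: averaging over the relative position.} Let $T_z(\theta)=h_y(x_a)+\theta h_{y'}(x_{a'})$ and $\Delta=T_z-T_{\bar z}$. A pair $z,\bar z$ contributes only when $|\Delta(\theta)|\lesssim2^{-i}$. If this happens for some $\theta\in\Theta$, then $\Delta$ has slope $\asymp2^{-l}$ in absolute value, so the contributing $\theta$ lie in an interval of length $O(2^{l-i})$.

Let $d,d'$ be the prefixes of $a,a'$ of level $l+3\beta$. All contributing $\theta$ are within $O(2^{-3\beta})$ of some $\theta_0\in\Theta$ that depends only on $\bar z,d,d'$. Put $S=2^is_a$ and $S'=2^i\theta_0s_{a'}$, so that $|S|,|S'|\asymp1$. By \eqref{renorm},
\begin{equation}\label{model}
2^i\big(\pi_\theta(av,a'v')-T_z(\theta)\big)=Sh_{y_e}(\xi_v)+S'h_{y_{e'}}(\xi_{v'})+O(2^{-3\beta}).
\end{equation}
Drop this error, and replace $\theta$ by $\theta_0$ in the positions of the points of $\bar z$ relative to $T_{\bar z}$. Since $|\Psi_j'|\lesssim2^{2j}$, each bracket changes by $O(2^{-i-\beta})$. There are $\lesssim2^{2i-l}$ pairs, so the total change is $O(2^{-\beta})$.

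Given $\bar z,d,d'$, the type of $\bar z$ takes at most two values, which we treat separately. Let $\bar\nu$ be the resulting measure of $\bar z$, recentred at $T_{\bar z}$, with lengths and masses multiplied by $2^i$. It has mass $O(1)$, and it gives mass $\lesssim2^{-\beta/2}$ to intervals of length $2^{-\beta}$. Hence
\begin{equation}\label{nubar}
\|\psi_\beta*\bar\nu\|_2^2\lesssim2^{\beta/2}.
\end{equation}
Let $\nu$ be the image of $\chi(e,e',\vartheta;\cdot)\,W_e\times W_{e'}$ under the main term of \eqref{model}, and put
$$
R(S,S',\vartheta)=\Big(\int|\widehat{\Psi}_\beta\,\widehat\nu\,\widehat{\bar\nu}|^2\Big)^{1/2}.
$$
Change variables from $\theta$ to $2^i\Delta$, and use Cauchy--Schwarz and Plancherel. The pair $z,\bar z$ contributes $\lesssim2^{l-2i}\sum_\vartheta R(S,S',\vartheta)$, where $\vartheta$ runs over the boundedly many values with $|\vartheta-S'/S|\lesssim2^{-\beta}$.

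\emph{Step 3: averaging over the scales.} Fix $\bar z,d,d',e,e'$, for which there are $\lesssim2^{i+6\beta}$ choices. Write $a=dwe$ and $a'=d'w'e'$, where $r_w,r_{w'}\asymp2^{-L}$ and $L=i-l-6\beta\ge3N_0\beta$. By Lemma \ref{lemscale}, a square of side $2^{-3\beta}$ contains $(S,S')$ for $\lesssim2^{L-6\beta}$ choices of $(w,w')$. For fixed $\vartheta$, the function $R$ is $O(2^{3\beta/2})$-Lipschitz. It therefore suffices to prove
\begin{equation}\label{goal}
\iint_{|S|,|S'|\asymp1}\sum_\vartheta R(S,S',\vartheta)^2\,dS\,dS'\lesssim\beta2^{-\beta/2}.
\end{equation}

Fix $\varrho=S'/S$ and $\vartheta$. Then $\nu$ is the dilate by $S$ of a fixed measure $\nu_1$, so
$$
\int_{|S|\asymp1}|\widehat\nu(\zeta)|^2\,dS\lesssim\frac1{|\zeta|}\int_{|\zeta'|\lesssim|\zeta|}|\widehat{\nu}_1(\zeta')|^2\,d\zeta'\lesssim(\nu_1\times\nu_1)\{|t-t'|\le1/|\zeta|\}.
$$
The right side only increases if we drop $\chi$. Now integrate it over $\varrho$. The $W_e\times W_{e'}$-mass of the pairs with given prefixes of level $k\le\beta$ is $\lesssim2^{-k}$. As in \eqref{trans}, each splitting level $k\le\beta$ therefore contributes $O(1/|\zeta|)$, and the remaining pairs contribute $O(2^{-\beta})$.

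Since $\psi_0$ has mean zero, $\widehat\Psi_\beta(\zeta)\,(\beta/|\zeta|+2^{-\beta})\lesssim\beta2^{-\beta}$. So the left side of \eqref{goal} is $\lesssim\beta2^{-\beta}\|\psi_\beta*\bar\nu\|_2^2$, and \eqref{nubar} finishes the proof.
\end{proof}

\subsection{Most of the mass lies in high stacks}
Put
$$
B=\lceil5\log_2m\rceil,\qquad B'=\lceil10\log_2B\rceil,\qquad H=nB^{-25}.
$$
Let $E_\theta$ be the set of $t$ such that $\sigma(I)\le H|I|$ for every interval $I\ni t$ with $|I|\ge2^{-n}$.

\begin{Prop}\label{propstack}
For every $\kappa>0$ and all $m\ge m_0(A,\kappa)$, we have $\int_\Theta\sigma(E_\theta)\,d\theta\le\kappa$.
\end{Prop}

\begin{proof}
Suppose that the integral exceeds $\kappa$. Call a box $z$ \emph{active} at $\theta$ if $\sigma_z(E_\theta)>0$. We construct measures $\tau_j\le\sigma$ for $n/2\le j\le n$, and bound $\sum_j\int[\tau_j,\sigma]_j\,d\theta$ from both sides.

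\emph{Step 1: the measures $\tau_j$.} Let $i=j-B$, $\beta=B$ and $k=B-2B'$. Given a type $(e,e',\vartheta)$, consider the numbers $h_{y_e}(\xi_u)+\vartheta h_{y_{e'}}(\xi_{u'})$ for $(u,u')\in\cF_k^2$. Call $(u,u')$ \emph{crowded} if more than $B^2$ pairs give numbers within $2^{-k}$ of its own. Let $\chi=0$ exactly when the prefixes of level $k$ of $(v,v')$ form a crowded pair.

By the argument for \eqref{trans}, a given box has on average over $\theta$ at most $O(k2^k/B^2)$ crowded pairs. Each accounts for mass $\lesssim2^{-i-k}$. Moreover $\sigma_z^\chi$ gives mass $\lesssim B^22^{-i-k}$ to intervals of length $2^{-i-k}$, so $|\psi_j*\sigma_z^\chi|\lesssim B^22^{2B'}\lesssim B^{22}$.

Let $\tau_j$ be the sum of $\sigma_z^\chi$ over the active boxes of level $i$ with $\mu(z)\ge2^{-i}/B$. Put $g_j=\psi_j*\tau_j$. Then:
\begin{enumerate}
\item[(a)] The mass in active boxes of level $i$ that is omitted from $\tau_j$ has integral $O(1/B)$ over $\Theta$.
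\item[(b)] Each box of level at least $j-B'$ is either wholly retained in $\tau_j$ or wholly omitted.
\item[(c)] $g_j$ is supported within $O(2^{-i})$ of $E_\theta$, and $\|g_j\|_\infty\lesssim HB^{23}$.
\item[(d)] $\int_\Theta\|g_j\|_2^2\,d\theta\lesssim B$.
\end{enumerate}
Properties (a) and (b) follow from the construction. For (c), the boxes that contribute at a given point project within $O(2^{-i})$ of one point of $E_\theta$. Their total mass is thus $\lesssim H2^{-i}$, so there are $\lesssim HB$ of them.

For (d), sort pairs of points by their splitting level $l$. The levels $l\le i-C_1B$ contribute $O(n/m)$ in all, by Lemma \ref{lempair}. Each of the other $O(B)$ levels up to $j$ contributes $O(1)$, by \eqref{triv}. The pairs in a common box of level $j$ also contribute $O(1)$.

\emph{Step 2: the upper bound.} Fix $\theta$ and a large constant $C_2$. Partition $\RR$ into the maximal dyadic intervals $Q$ with $|Q|\ge2^{-n}$ and $\sigma(Q)>C_2H|Q|$, and the remaining dyadic intervals of length $2^{-n}$. Let $F=\sigma(Q)/|Q|$ on each interval $Q$ of this partition. Then $F\le2C_2H$, so $\sum_j\|\psi_j*F\|_2^2\lesssim\|F\|_2^2\lesssim H$. We have
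$$
[\tau_j,\sigma]_j=\int g_j\,(\psi_j*F)\,dt+\sum_Q\int_Q(\psi_j*g_j)\,(d\sigma-F\,dt).
$$
The term of $Q$ is $\lesssim\sigma(Q)\|g_j\|_\infty\min\{1,2^j|Q|\}$. It vanishes if $|Q|\ge2^{B-j}$, because for large $C_2$ such an interval cannot come within $O(2^{B-j})$ of $E_\theta$. By (c) and (d),
\begin{equation}\label{upper}
\sum_j\int_\Theta\big|[\tau_j,\sigma]_j\big|\,d\theta\lesssim(nBH)^{1/2}+HB^{24}\lesssim n/B .
\end{equation}

\emph{Step 3: reduction to the diagonal.} Let $b$ be a large integer, bounded independently of $m$. Let $V_j(b)$ be the sum of $\|\psi_j*\sigma_z\|_2^2$ over the active boxes of level $j-b$. Expand $\int_\Theta[\tau_j,\sigma]_j\,d\theta$ according to the splitting level $l$.

The levels $l\le j-B-C_1B$ contribute $O(n/m)=o(1)$, by Lemma \ref{lempair}. For each of the other $O(B)$ levels $l\le j-b$, apply that lemma with trivial cutoffs and
$$
\beta=\min\{B',\lfloor(j-l)/(C_1+1)\rfloor\}.
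$$
This is legitimate by (b). These levels contribute $O(2^{-c_1b})+o(1)$, where $c_1>0$ is absolute.

What remains is the sum of $\|\psi_j*\sigma_z\|_2^2$ over the retained boxes of level $j-b$. A box of this level has $\|\psi_j*\sigma_z\|_2^2\lesssim2^b\mu(z)$, and ancestors of active boxes are active. So (a) gives
\begin{equation}\label{diag}
\int_\Theta[\tau_j,\sigma]_j\,d\theta\ge\int_\Theta V_j(b)\,d\theta-O(2^{-c_1b})-o(1).
\end{equation}

\emph{Step 4: the diagonal is large.} Choose in turn a large $b_1$, a small $\delta$ and a large $b_2$, all depending only on $A$ and $\kappa$. Let $n/2\le l\le n-2b_2$. By our assumption, the number of active boxes of level $l$ with $\mu(z)\gtrsim\kappa2^{-l}$ has integral $\gtrsim\kappa2^l$ over $\Theta$.

By \eqref{renorm} and Lemma \ref{lembes}, for each box the support of $\phi_{l+b_2}*\sigma_z$ has measure at most $\delta2^{-l}$, except for a set of $\theta$ of measure at most $\delta$. Discarding the exceptions preserves the bound $\gtrsim\kappa2^l$. For the remaining pairs $(z,\theta)$,
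$$
\|\phi_{l+b_2}*\sigma_z\|_2\gtrsim\kappa\delta^{-1/2}2^{-l/2},\qquad\|\phi_{l+b_1}*\sigma_z\|_2\lesssim2^{b_1/2}2^{-l/2}.
$$
As $\delta$ is small, $\sum_{b_1<b\le b_2}\|\psi_{l+b}*\sigma_z\|_2\ge2^{-l/2}$. Hence $\sum_{b_1<b\le b_2}b^4\|\psi_{l+b}*\sigma_z\|_2^2\ge2^{-l}$. Sum over $z$ and $l$, and integrate. For some $b\in(b_1,b_2]$ we get
$$
\sum_j\int_\Theta V_j(b)\,d\theta\gtrsim\kappa b^{-6}n .
$$
Since $b_1$ is large, $\kappa b^{-6}$ dominates the term $O(2^{-c_1b})$ in \eqref{diag}. Thus $\sum_j\int_\Theta[\tau_j,\sigma]_j\,d\theta\gtrsim\kappa b_2^{-6}n$, which contradicts \eqref{upper} for large $m$.
\end{proof}

\subsection{Removing the average}
Let $\ell(y,y',\theta)=|h_y(K)+\theta h_{y'}(K)|$, and let $\ell^*$ be its supremum over the parameters of Theorem \ref{thmsum}. Since $K\cap I_w\subseteq\gamma_w(K)$, \eqref{renorm} shows that the part of the sum coming from $I_a\times I_{a'}$ has measure at most
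\begin{equation}\label{piece}
|s_a|\,\ell(\tilde y,\tilde y',\theta s_{a'}/s_a).
\end{equation}
Cutting the larger summand into boundedly many pieces, we see that $\ell\lesssim\ell^*$ whenever $|\theta|\asymp1$.

Let $\theta\in\Theta$, and let $\hat y,\hat y'\in[0,1]$ and $\hat\theta$ be within $2^{-n}$ of $y,y',\theta$. We claim that
\begin{equation}\label{rec}
\ell(\hat y,\hat y',\hat\theta)\lesssim1/H+\ell^*\sigma(E_\theta).
\end{equation}
By the Vitali covering lemma, the $O(2^{-n})$-neighbourhood of $\RR\setminus E_\theta$ has measure $O(1/H)$. This accounts for the boxes of level $n$ such that $h_y(I_a)+\theta h_{y'}(I_{a'})\not\subseteq E_\theta$. The other boxes have total mass at most $\sigma(E_\theta)$. By \eqref{dom} they have $\lesssim2^m\sigma(E_\theta)$ extensions of level $m$, and each contributes $\lesssim2^{-m}\ell^*$. This proves \eqref{rec}.

Now take any parameters $(y_0,y_0',\theta_0)$ as in the theorem. Sum \eqref{piece} over $(a,a')\in\cF_L^2$, where $L=(N_0+1)n\le m$. Let $e,e'$ be the shortest suffixes of $a,a'$ with $r_e,r_{e'}\le2^{-n}$. Bound each term by \eqref{rec} with $(y,y')=(y_e,y_{e'})$, averaged over the $\theta$ within $2^{-n}$ of $\theta_0s_{a'}(y_0')/s_a(y_0)$. All these $\theta$ lie in $\Theta$.

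There are $\lesssim2^{(L+n)/2}$ choices of $(a,e')$. For each of them, Lemma \ref{lemscale} shows that a given $\theta$ is used by $\lesssim2^{(L-n)/2}2^{-n}$ words $a'$. Proposition \ref{propstack} therefore gives
$$
\ell^*\lesssim1/H+\kappa\ell^*.
$$
Taking $\kappa$ small, we obtain $\ell^*\lesssim1/H\lesssim(\log m)^{26}/m$. \qed

\section{Proof of Theorem \ref{mainthm}}\label{sec4}

Fix $t_0$ with $D(t_0)=1/2$, so that $3.3<t_0<\sqrt{12}$. Implied constants may now depend on $t_0$. Recall that a sequence with Markov value less than $\sqrt{13}$ uses only the letters $1$ and $2$ \cite{CF}.

We first count the words allowed at height $t_0$, up to a constant factor. We then show that few of them can take part in a value near $t_0$. It follows that the language at height $t_0+\rho$ is critical with $m\asymp\rho^{-1/2-c}$, and Theorem \ref{thmsum} applies.

\subsection{Counting the words at height $t_0$}
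Consider a position in a finite word $w=u^Tav$, where $a$ is a letter. Its possible values form the interval $a+I_u+I_v$. Let $\cG$ be the language of words such that
$$
a+\min I_u+\min I_v\le t_0
$$
at every position. Call $w$ \emph{right-safe} if this holds with $\max I_v$ in place of $\min I_v$. Define \emph{left-safe} symmetrically, and call $w$ \emph{safe} if it holds with both maxima.

A right-safe word followed by a left-safe word lies in $\cG$. A right-safe word followed by a safe word is right-safe. The words $11$ and $22$ are safe, because $2+\frac34+\frac37<t_0$. Call $u\in\cG$ \emph{open} if $u11$ or $u22$ is right-safe. The empty word is open.

The next proof squeezes a continuation between two allowed ones, as in \cite{Mor} and \cite{EJM}.

\begin{Lemma}\label{lemcount}
For $Q\ge1$ the following hold.
\begin{enumerate}
\item There are $\lesssim Q$ words in $\cG$ with $q_w\le Q$.
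\item For $R\ge1$, there are $\lesssim QR^{-1/10}$ such words whose longest open prefix $u$ has $q_u\le Q/R$.
\item Every prefix-free family of right-safe words satisfies $\sum1/q_w\lesssim1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $u2,u12\in\cG$. By \eqref{order} and the monotonicity of $\gamma_v$, we have $\max I_{v11}\le\max\{\min I_{v2},\min I_{v12}\}$ for all $v$. So $u11$ is right-safe. In the same way, $u22$ is right-safe if $u1,u21\in\cG$.

Thus after a word that is not open, either the next letter is forced, or the next two letters are $11$ or $22$. These steps multiply the denominator by at least $4/3$, $2$ and $5$ respectively. Both $(3/4)^{0.9}$ and $2^{-0.9}+5^{-0.9}$ are less than $0.8$. Hence $\sum(q_u/q_w)^{0.9}\lesssim1$, summed over the $w\in\cG$ with longest open prefix $u$.

Let $G(Q)$, $G_r(Q)$ and $G_s(Q)$ count the words with $q_w\le Q$ that are in $\cG$, right-safe and safe respectively. We obtain the first of the inequalities
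\begin{equation}\label{reduce}
G(Q)\lesssim\sum_{k\ge0}2^{0.9k}G_r(10Q2^{-k}),\qquad G_r(Q)\lesssim\sum_{k\ge0}2^{0.9k}G_s(10Q2^{-k}).
\end{equation}
The second follows by the same argument, reading right-safe words from right to left. Note that suffixes of right-safe words are right-safe.

A finite prefix-free family of nonempty safe words generates a set on which $k\le t_0$, hence of dimension at most $1/2$. As $|\gamma_w'|\ge(2q_w)^{-2}$, this forces $\sum1/q_w\le2$. The nonempty words with $Q\le q_w<4Q/3$ form a prefix-free family, so $G_s(Q)\lesssim Q$. Now \eqref{reduce} gives (1), and keeping only the terms with $2^k\gtrsim R$ gives (2).

Every $x$ with $k(x)<t_0$ has a tail in $K(\cG)$, so $\dim_HK(\cG)\ge1/2$. Since $K(\cG)\subseteq\bigcup_{w\in\cG_n}\gamma_wK(\cG)$, we get $\sum_{w\in\cG_n}1/q_w\ge1$, and so $G(Q)\gtrsim Q$. The terms with large $k$ in \eqref{reduce} are negligible by (1). Therefore $G_r(Q)\gtrsim Q$, and by symmetry there are as many left-safe words.

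For (3) we may take the family finite and $Q$ large. Follow each of its words $w$ by all left-safe words $v$ with $q_v\le Q/q_w$. This produces $\gtrsim Q\sum1/q_w$ distinct words counted by $G(2Q)$, and (1) finishes the proof.
\end{proof}

\subsection{Few words take part in the value $t_0$}
Let $g(x)=t_0-2-x$. Call a word $w$ \emph{alive} if $g(I_w)$ meets $C(2)$. Prefixes of alive words are alive.

\begin{Prop}\label{propalive}
There is $c_0>0$ such that, for each fixed word $p$,
$$
\#\{v\in\cG_n\mid pv\text{ is alive}\}\lesssim_p2^{(1/2-c_0)n}.
$$
\end{Prop}

The proof uses that $t_0$ is not an integer. At $3$, the identity $[2;2,\omega]+[0;1,1,\omega]=3$ keeps a whole cylinder alive.

\begin{proof}
Let $\Gamma=PGL_2(\ZZ)$ and $X=\Gamma\backslash PGL_2(\RR)\cong SL_2(\ZZ)\backslash SL_2(\RR)$, with base point $o$ and a metric induced by a left-invariant Riemannian metric. Put $P_w=\Gamma g\gamma_w$. Since $g\notin\Gamma$, we have $P_w\ne o$. Following Eskin and Margulis \cite{EsM}, we use the weight
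$$
\Omega(P)=\max\{1,\operatorname{dist}(P,o)^{-1/16}\}.
$$
Right multiplication by $\gamma_1$ or $\gamma_2$ changes $\Omega$ by a bounded factor. Let $\cG^{(n)}=\{v\in\cG\mid2^{-n-6}\le r_v\le2^{-n+6}\}$. Every word of $\cG_{l+n}$ is a word of $\cG_l$ followed by a word of $\cG^{(n)}$.

\emph{Step 1: the point $o$ repels.} Put $M_n(P)=2^{-n/2}\sum_{v\in\cG^{(n)}}\Omega(P\gamma_v)$. We claim that for some $c_2>0$,
\begin{equation}\label{drift}
M_n(P)\lesssim2^{-c_2n}\Omega(P)+1 .
\end{equation}
Fix a large $N$, and let $P=\Gamma\exp Y$ with $Y\neq0$ very small in terms of $N$. Then $P\gamma_v=\Gamma\exp(\gamma_v^{-1}Y\gamma_v)$. View $Y$ as a vector field on the line, that is, a polynomial of degree at most $2$. Its conjugate is $(Y\circ\gamma_v)/\gamma_v'$. So for $v\in\cG^{(N)}$ the conjugate has norm $\gtrsim2^N|Y(x_v)|$, and in any case $\gtrsim2^{-N}\|Y\|$.

On $[0,1]$ we have $|Y|\gtrsim2^{-N/2}\|Y\|$ outside two intervals of length $2^{-N/4}$. By Lemma \ref{lemcount} and \eqref{frost}, these contain $x_v$ for $\lesssim2^{N/2-N/8}$ words. Hence $M_N(P)\lesssim2^{-N/32}\Omega(P)$ near $o$. Away from $o$ the function $M_N$ is bounded. So $M_N\le\frac12\Omega+O(1)$ for a suitable $N$. Iterating this and using Lemma \ref{lemcount}(1) gives \eqref{drift}.

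\emph{Step 2: away from $o$, words can be killed.} We claim that for each $R$ there is $\ell_R$ with the following property. If $u$ is alive, $\Omega(P_u)\le R$ and $s\in\{11,22\}$, then $usW$ is not alive for some concatenation $W$ of at most $\ell_R$ blocks $11$ and $22$.

If $u$ is long and alive, then $g(I_u)\subseteq I_{u'}$ for some $u'$ with $r_{u'}\asymp r_u$. The map $f_u=\gamma_{u'}^{-1}g\gamma_u$ sends $J$ into $J$ with $|f_u'|\asymp1$, so it lies in a fixed compact subset of $PGL_2(\RR)$. For the finitely many short $u$, take $u'$ empty. Then $P_u=\Gamma f_u$, and $uv$ is alive exactly when $f_u(I_v)$ meets $C(2)$.

Let $K_0$ be the Cantor set generated by the blocks $11$ and $22$. By compactness, it is enough to show that no $f\in PGL_2(\RR)\setminus\Gamma$ maps $K_0$ into $C(2)$.

Suppose that $f$ does. The construction above shows that the orbit of $\Gamma f$ under the semigroup generated by $\gamma_{11},\gamma_{22}$ is bounded. By Theorem \ref{bq} it is finite, so it is an orbit of the group $\Gamma'$ that they generate. This group is the commutator subgroup of $PSL_2(\ZZ)$, of index $6$ \cite{Cohn}. Thus $f$ conjugates a subgroup of finite index of $\Gamma$ into $\Gamma$. It then maps rationals to rationals, so $f\in PGL_2(\QQ)$.

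By the Smith normal form, $\Gamma f=\Gamma\delta_N\gamma$, where $\delta_N(x)=Nx$, $N\ge2$ and $\gamma\in PSL_2(\ZZ)$. The translation $x\mapsto x+1$ fixes $\Gamma\delta_N$ and generates $PSL_2(\ZZ)/\Gamma'$. So $\Gamma\delta_N$ belongs to the orbit. Hence some point of $f(K_0)$ is $\Gamma$-equivalent to $N(\sqrt5-1)/2$. This number is a root of $x^2+Nx-N^2$, so its Lagrange value is $N\sqrt5>\sqrt{12}$. This is impossible in $C(2)$.

\emph{Step 3: the alive proportion tends to zero.} For an alive $u$ let
$$
a_n(u)=2^{-n/2}\#\{v\in\cG^{(n)}\mid uv\text{ is alive}\}.
$$
Consider the open words $v$ such that $uv$ is alive and $\Omega(P_{uv})\le R$. By Step 2, each has a right-safe extension $vsW$ with $uvsW$ not alive. The minimal such extensions in the prefix order form a prefix-free family. Each $v$ is a prefix of one of them, shorter by at most $2\ell_R+2$ letters. By Lemma \ref{lemcount}(3), these $v$ satisfy $\sum1/q_v=O_R(1)$.

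Now split the words $v$ counted by $a_n(u)$ into three classes. Those whose longest open prefix $v_0$ has $q_{v_0}\le q_v/R$ contribute $O(R^{-1/10})$. Those with $\Omega(P_{uv})>R$ contribute $O(\Omega(P_u)/R)$, by \eqref{drift}. The others have $\Omega(P_{uv_0})=O_R(1)$, so by the preceding paragraph their contributions have sum $O_R(1)$ over all $n$. Since $a_n(u)\lesssim a_{n'}(u)$ for $n'\le n$, we conclude that
$$
a_n(u)\lesssim R^{-1/10}+\Omega(P_u)/R+O_R(1/n).
$$
So $a_n(u)\to0$ uniformly over the $u$ for which $\Omega(P_u)$ is bounded.

\emph{Step 4: iteration.} By Step 3, \eqref{drift} and $a_n\lesssim1$, the quotient $a_n(u)M_n(P_u)/\Omega(P_u)$ tends to $0$ uniformly over all alive $u$. Choose $n_0$ for which it is at most $1/4$. By Cauchy--Schwarz,
$$
2^{-n_0/2}\sum_{v\in\cG^{(n_0)},\ uv\text{ alive}}\Omega(P_{uv})^{1/2}\le\tfrac12\Omega(P_u)^{1/2}.
$$
Iterating from $u=p$ and using $\Omega\ge1$ proves the proposition with $c_0=1/n_0$.
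\end{proof}

\subsection{The language at height $t_0+\rho$}
It suffices to treat $\rho=2^{-N}$ with $N$ large. A \emph{window of order $k$} is a word $u^T2v$ with $u,v$ of level $k$. Its \emph{values} form the interval $2+I_u+I_v$, of length at most $2^{-k}$. Call the window \emph{tight} if one of its values is within $3\cdot2^{-k}$ of $t_0$, and \emph{bad} if all of them exceed $t_0+\rho$. Let $\cF$ be the language of words that contain no bad window of order at most $N$.

\begin{Lemma}\label{lemF}
There are $\lesssim2^{(1/2-c_0)k}$ tight windows of order $k\le N$ with $v\in\cF$. The language $\cF$ is $(A,m)$-critical, with $A$ independent of $N$ and $m\asymp2^{(1/2+c_0)N}$.
\end{Lemma}

\begin{proof}
Let $v^-$ denote $v$ with its last $j_0$ letters removed. The intervals in \eqref{order} lie in the interior of $J$. So for a large constant $j_0$, the interval $I_{v^-}$ contains the $36r_v$-neighbourhood of $I_v$.

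Call $w\in\cF$ \emph{clean} if it contains no tight window of order $N$. We claim that removing $j_0$ letters from each end of a clean word leaves a word of $\cG$. Take a remaining position with letter $2$, and let $k\le N$ be the largest order of a window of $w$ centred there. If $k=N$, this window is neither bad nor tight, so its values are below $t_0$. If $k<N$, one side of the position in $w$, say $v$, has $r_v>2^{-k-1}$. The least value at the position is then at most $t_0+\rho+2^{-k}\le t_0+4r_v$, and replacing $v$ by $v^-$ brings it below $t_0$. This proves the claim. In particular, there are $\lesssim Q$ clean words with $q_w\le Q$.

Let $u^T2v$ be a tight window of order $k\le N$ with $v\in\cF$. Then $v$ determines $u$ up to $O(1)$ choices, and $v$ is too short to contain a window of order $N$, so it is clean. Since $g(I_v)$ is within $4\cdot2^{-k}$ of $\xi_u$, the word $v^-$ is alive. Apart from boundedly many short words, $v^-=pv'$ with $p$ of length $j_0$ and $v'\in\cG$. The first assertion now follows from Proposition \ref{propalive}.

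A minimal forbidden word is a bad window of some order $1\le k\le N$ whose central window of order $k-1$ is not bad. It is therefore tight, and its halves lie in $\cF$. Its denominator is $\asymp2^k$, so $\sum_fq_f^{-3/4}\lesssim\sum_k2^{k/2-3k/4}\lesssim1$. This is (H2).

Reading from the left, factor each $w\in\cF_n$ as $w_0f_1w_1\dots f_sw_s$, where the $w_i$ are clean and the $f_i$ are tight windows of order $N$. The sum of $1/q$ over the choices of one $f_i$ is $\lesssim2^{-(1/2+c_0)N}$. Over the choices of one $w_i$ it is $\lesssim n+1$. For $w_s$ it is $\lesssim1$, because its size is determined by the earlier factors. Thus
$$
\sum_{w\in\cF_n}\frac1{q_w}\lesssim\sum_{s\ge0}\big(C(n+1)2^{-(1/2+c_0)N}\big)^s\lesssim1
$$
as long as $n$ is at most a small multiple of $2^{(1/2+c_0)N}$. This gives (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $K=K(\cF)$ and $t\in\cM\cap(3,t_0+\rho]$. By compactness, $t$ is the Markov value of a sequence that attains its supremum at position $0$. The letter there is $2$. All factors of this sequence and of its transpose lie in $\cF$, so $t\in2+K+K$. Letting $N\to\infty$ in Theorem \ref{thmsum} shows that $\cM\cap(-\infty,t_0]$ is null.

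If $t\ge t_0$, the central window $u^T2v$ of order $N$ is tight, and $t\in2+\gamma_u(K)+\gamma_v(K)$. By \eqref{renorm} and Theorem \ref{thmsum}, this set has measure $\lesssim2^{-N}(\log m)^{26}/m$. Lemma \ref{lemF} now gives
$$
|\cM\cap[t_0,t_0+\rho]|\lesssim2^{(1/2-c_0)N}\cdot2^{-N}\cdot N^{26}\,2^{-(1/2+c_0)N}=N^{26}\rho^{1+2c_0}.
$$
The theorem follows with $c=c_0$.
\end{proof}

\section{Related Questions}\label{sec5}

The constant $c$ comes from a compactness argument and is not explicit. If the two halves of a window behaved independently, there would be only $2^{o(k)}$ tight windows of order $k$, and our proof would give the bound $\rho^{2-o(1)}$. Is $2$ the best possible exponent at $t_*$? Can the logarithms be removed from Theorem \ref{thmsum}?

Theorem \ref{mainthm} is only an upper bound. It does not answer Moreira's question about intervals near $t_1$, although it shows that such intervals can fill only a vanishing proportion of $(t_1,t_1+\rho)$. In view of Corollary \ref{cor} and of \cite{EMM}, does the boundary of $\cL$ have Hausdorff dimension $1$ in every interval $(t_*,t_*+\rho)$?

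\begin{thebibliography}{99}

\bibitem{ARW} A.~Algom, F.~Rodriguez Hertz, and Z.~Wang.
\newblock Absolutely continuous convolutions and projections of fractal measures.
\newblock arXiv:2609.36035, 2026.

\bibitem{BQ} Y.~Benoist and J.-F. Quint.
\newblock Mesures stationnaires et ferm\'es invariants des espaces homog\`enes.
\newblock {\em Ann. of Math. (2)}, 174:1111--1162, 2011.

\bibitem{BD} J.~Bourgain and S.~Dyatlov.
\newblock Spectral gaps without the pressure condition.
\newblock {\em Ann. of Math. (2)}, 187:825--867, 2018.

\bibitem{CEM} Z.~Cao, H.~Erazo, and C.~G. Moreira.
\newblock On irrationals with Lagrange value exactly $3$.
\newblock arXiv preprint, 2025.

\bibitem{Cohn} H.~Cohn.
\newblock Approach to Markoff's minimal forms through modular functions.
\newblock {\em Ann. of Math. (2)}, 61:1--12, 1955.

\bibitem{CF} T.~W. Cusick and M.~E. Flahive.
\newblock {\em The Markoff and Lagrange spectra}.
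\newblock American Mathematical Society, 1989.

\bibitem{EJM} H.~Erazo, L.~Jeffreys, and C.~G. Moreira.
\newblock On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set.
\newblock arXiv preprint, 2024.

\bibitem{EMM} H.~Erazo, C.~Matheus, and C.~G. Moreira.
\newblock Boundary of the Lagrange and Markov spectra near Hall's ray.
\newblock arXiv:2611.27731, 2026.

\bibitem{EsM} A.~Eskin and G.~Margulis.
\newblock Recurrence properties of random walks on finite volume homogeneous manifolds.
\newblock In {\em Random walks and geometry}, pages 431--444. de Gruyter, 2004.

\bibitem{Li} J.~Li.
\newblock Decrease of Fourier coefficients of stationary measures.
\newblock {\em Math. Ann.}, 372:1189--1238, 2018.

\bibitem{MMPV} C.~Matheus, C.~G. Moreira, M.~Pollicott, and P.~Vytnova.
\newblock Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra.
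\newblock {\em Adv. Math.}, 409, 2022.

\bibitem{Mat} P.~Mattila.
\newblock {\em Geometry of sets and measures in Euclidean spaces}.
\newblock Cambridge University Press, 1995.

\bibitem{Mor} C.~G. Moreira.
\newblock Geometric properties of the Markov and Lagrange spectra.
\newblock {\em Ann. of Math. (2)}, 188:145--170, 2018.

\bibitem{MY} C.~G. Moreira and J.-C. Yoccoz.
\newblock Stable intersections of regular Cantor sets with large Hausdorff dimensions.
\newblock {\em Ann. of Math. (2)}, 154:45--96, 2001.

\bibitem{NPV} F.~Nazarov, Y.~Peres, and A.~Volberg.
\newblock The power law for the Buffon needle probability of the four-corner Cantor set.
\newblock {\em St. Petersburg Math. J.}, 22:61--72, 2011.

\bibitem{PS} Y.~Peres and B.~Solomyak.
\newblock How likely is Buffon's needle to fall near a planar Cantor set?
\newblock {\em Pacific J. Math.}, 204:473--496, 2002.

\bibitem{Yam} K.~Yamada.
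\newblock Intervals in the Lagrange and Markov spectra.
\newblock arXiv:2612.39774, 2026.

\end{thebibliography}

\end{document}
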